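\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rec}{\mathsf{r}}

\begin{document}
\title{Random Sampling of Sparse Trigonometric Polynomials:\\
Orthogonal Matching Pursuit below the Restricted Isometry Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $M$ out of $D$ possible frequencies. We prove that, with probability at
least $1-\epsilon$, Orthogonal Matching Pursuit (OMP) recovers every
trigonometric polynomial with these frequencies from
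$CM\max\{\log(2D/\epsilon),\log(M)\sqrt{\log(eD/M)}\}$ random samples, in fewer
than $M+M/\sqrt{\log(eD/M)}$ iterations. The best previous guarantee goes
through the restricted isometry property and needs of the order
$M\log(M)\log(D/M)$ samples, a number which that approach cannot lower in
general. For $\log D\geq\log^2M$ we obtain complete recovery with the optimal
number $CM\log(2D/\epsilon)$ of samples, for which Kunis and Rauhut had
analyzed the first iteration.
\end{abstract}

\section{Introduction}

A trigonometric polynomial with $M$ non-zero coefficients among $D$ can be
reconstructed by Basis Pursuit (BP) from about $M\log D$ random samples
\cite{CRT,Rau}. Kunis and Rauhut \cite{KR} observed numerically that the faster
Orthogonal Matching Pursuit does equally well. They proved that with
$CM\log(8D/\epsilon)$ samples its first iteration is correct, and left the
analysis of the complete algorithm open. The obstacle is that all later
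residuals depend on the sampling points, while the columns of the sampling
matrix are not independent.

The known way around this obstacle is to require that \emph{all} submatrices
with $O(M)$ columns be well-conditioned \cite{Zhang}. The price of this
restricted isometry property has recently been determined: for discrete
Fourier matrices $M\log(M)\log(D/M)$ samples suffice \cite{BIK}, and on the
group $\Z_2^d$ this many are necessary \cite{BLLMR}.

In this paper we analyze all iterations of the unmodified algorithm with fewer
samples than that. We save a factor of order
$\min\{\log M,\sqrt{\log(D/M)}\}$, and we assume nothing about the position of
the frequencies or the size of the coefficients. The argument has two parts.
The first is an estimate for the correlation between a \emph{fixed} set of $M$
columns and an \emph{arbitrary} set of $B$ columns, in which $\log D$ multiplies
only $B$. The second is a deterministic theorem, by which the proportion of
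wrong choices of OMP is at most of the order of the \emph{square} of this
correlation. Restricted isometry is then needed only for sets as small as the
set of wrong choices.

Section 2 fixes the notation, recalls what is known and states our theorems.
Section 3 contains the proofs. Section 4 draws a consequence for the running
time, and Section 5 describes what remains open.

\section{Main Results}
\subsection{The Setting}

Let $\Gamma\subset\Z^d$ have $D$ elements. For $T\subset\Gamma$ we write
$\Pi_T$ for the space of polynomials $f(x)=\sum_{k\in T}c_ke^{ik\cdot x}$ with
$c_k\in\C$. As in \cite{KR}, the sampling points $X=(x_1,\dots,x_N)$ are
independent and uniformly distributed
\begin{itemize}
\item[(1)] on $[0,2\pi]^d$ (the continuous model), or
\item[(2)] on $\frac{2\pi}{m}\Z_m^d$, where $m\geq2$ and $\Gamma\subset\Z_m^d$
(the discrete model).
\end{itemize}
We use only that the functions $e^{ik\cdot x}$, $k\in\Gamma$, are orthonormal
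and have modulus one.

Let $\F_X$ be the $N\times D$ matrix with columns
$\phi_k=(e^{ik\cdot x_j})_{j=1}^N$, and put
\[
A=N^{-1/2}\F_X,\qquad G=A^*A,\qquad E=G-\Id.
\]
The columns of $A$ have norm one, so $E$ has zero diagonal. We write $A_S$ for
the columns indexed by $S$, $P_S$ for the orthogonal projection onto their
span, and $E_{V,U}$ for the submatrix with rows $V$ and columns $U$. The
spectral norm is $\|\cdot\|$, the entrywise product is $\odot$, and
$\langle a,b\rangle=\sum_ja_j\overline{b_j}$. The notation $a\lesssim b$ means
that $a$ is at most an absolute constant times $b$.

The normalized samples of $f$ form the vector $Ac$. OMP starts from
$S_0=\emptyset$ and $r_0=Ac$. As long as $r_{n-1}\neq0$ it computes
\[
k_n\in\operatorname*{arg\,max}_{k\in\Gamma}|(A^*r_{n-1})_k|,\qquad
S_n=S_{n-1}\cup\{k_n\},\qquad r_n=(\Id-P_{S_n})Ac,
\]
with ties broken arbitrarily. It returns the least squares solution on the last
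set $S_n$. This is Algorithm 1 of \cite{KR} with residual tolerance zero. It is
given neither $T$ nor $|T|$.

\subsection{Previous results for Orthogonal Matching Pursuit}

Our starting point is the following theorem.

\begin{Theorem}[Kunis and Rauhut \cite{KR}]\label{thm:KR}
Fix $f\in\Pi_T\setminus\{0\}$ with $|T|=M$. If $N\geq CM\log(8D/\epsilon)$,
then $k_1\in T$ with probability at least $1-\epsilon$.
\end{Theorem}

For complete recovery the same paper needs of the order $M^2\log(D/\epsilon)$
samples. Zhang \cite{Zhang} later showed that OMP recovers all $M$-sparse
vectors in $30M$ iterations if the restricted isometry constant
$\delta_{31M}=\max_{|S|\leq31M}\|E_{S,S}\|$ is below $1/3$; see
\cite[Chapter 6]{FR} for a complex version. Under a stronger condition of the
same type, Wang and Shim \cite{WS} lowered the number of iterations to
$\lceil2.8M\rceil$.

Such conditions hold with high probability for $N\geq CM\log^2(M)\log D$
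\cite{HR,BDJR}. For random sets of rows of a discrete Fourier matrix, Burstein,
Iosevich and Krause \cite{BIK} recently improved this to
\begin{equation}\label{eq:BIK}
N\geq CM\log(2M)\log(2eD/M),
\end{equation}
with failure probability polynomially small in $D$. To our knowledge
\eqref{eq:BIK} is the weakest condition under which recovery by OMP was known.

No argument that treats all supports at once can do better in general. Indeed,
let $\Gamma=\Z_2^d$ and let $\min\{M,D/M\}$ exceed a fixed power of $\log D$.
A random selection of $cM\log(M)\log(D/M)$ rows then has, with high
probability, an $M$-sparse vector in its kernel \cite{BLLMR}.

\subsection{Recovery result for all iterations}

Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $T\subset\Gamma$ with $|T|=M\geq1$, let $\epsilon\in(0,1)$, and let $X$
follow the continuous or the discrete model. If
\begin{equation}\label{eq:main}
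N\geq CM\max\Big\{\log(2D/\epsilon),\ \log(M)\sqrt{\log(eD/M)}\Big\},
\end{equation}
then with probability at least $1-\epsilon$ the following holds for every
$f\in\Pi_T$. OMP recovers the coefficients of $f$ exactly, and it selects fewer
than $M/\sqrt{\log(eD/M)}$ indices outside $T$. Here $C$ is an absolute
constant.
\end{Theorem}

For $\epsilon$ polynomially small in $D$, condition \eqref{eq:main} is never
more restrictive in order than \eqref{eq:BIK}. The gain is unbounded as soon as
$M$ and $D/M$ both tend to infinity, and the number of iterations is then at
most $(1+o(1))M$. For example, if $D=M^a$ with fixed $a>1$, the number of
samples drops from $M\log^2M$ to $M\log^{3/2}M$.

If $\log D\geq\log^2M$, then \eqref{eq:main} reduces to
\[
N\geq CM\log(2D/\epsilon),
\]
which is the hypothesis of Theorem \ref{thm:KR} up to the constant. This covers
$\Gamma=\{-q,\dots,q\}^d$ with $q\geq1$ and $d\geq\log^2M$. In this range the
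order $M\log D$ is in general optimal among all algorithms, because learning an
$M$-sparse function on $\Z_2^d$ requires of the order $M\log(D/M)$ random
samples \cite{HR2}.

Unlike Theorem \ref{thm:KR}, our result allows the coefficients to depend on
$X$. Some wrong choices have to be tolerated in such a statement, compare
\cite{Rau2}.

\subsection{Results based on restricted correlations}

We now state the two results behind Theorem \ref{thm:main}. For
$Y,Z\subset\Gamma$ and integers $1\leq v\leq|Y|$, $1\leq u\leq|Z|$ define
\[
\Theta(Y,v;Z,u)=\max\big\{\|E_{V,U}\|:\ V\subset Y,\ |V|\leq v,\
U\subset Z,\ |U|\leq u\big\},
\]
and set
\[
R(Z,u)=6u\log\frac{e|Z|}{u},\qquad
\psi(R)=\sqrt{\frac{R\log N}{N}}+\Big(\frac RN\Big)^{1/4}.
\]

\begin{Theorem}\label{thm:cross}
There is an absolute constant $c_0>0$ with the following property. Assume that
$\psi(R(Z,u))\leq c_0$, and that $\psi(R(Y,v))\leq c_0$ or $v=1$. Let
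$0<L\leq N/\max\{u,v\}$. Then in both models, with probability at least
$1-e^{-L}$,
\[
\Theta(Y,v;Z,u)\lesssim\psi(R(Z,u))+\sqrt{\frac{v\log(2|Y|)}{N}}
+\sqrt{\frac{\min\{u,v\}L}{N}}.
\]
\end{Theorem}

The point is the asymmetry of this bound. For $Z=T$, $u=M$ and $Y=\Gamma$, the
first term does not involve $D$ and the second contains only one logarithm.

The other result is deterministic. Given $T$ with $|T|=M$, an integer $B\geq1$
and $\kappa\in(0,1]$, we write $I_+=I\cap T$ and $I_-=I\setminus T$ for
$I\subset\Gamma$. We call $I$ \emph{$\kappa$-small} if
\[
|I_+|\leq\kappa M\quad\text{and}\quad|I_-|\leq\kappa B.
\]

\begin{Theorem}\label{thm:det}
There are absolute constants $\theta_0,C_1>0$ with the following property. Let
$A$ be any matrix with columns of norm one, $E=A^*A-\Id$,
$0<\theta\leq\theta_0$ and $B>C_1\theta^2M$. Assume that
\begin{equation}\label{eq:hyp}
\|E_{I,I}\|\leq\tfrac12\kappa^{1/8},\qquad
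\|E_{I_-,I_+}\|\leq\theta\kappa^{1/8},\qquad
\|E_{S,I}\|\leq\kappa^{1/8}+\theta
\end{equation}
for all $\kappa\in(0,1]$, all $\kappa$-small $I$ and all $1$-small
$S\supset I$. Then for every $c$ supported in $T$, OMP applied to $Ac$ selects
fewer than $B$ indices outside $T$ and returns $c$.
\end{Theorem}

\subsection{Related Work}

{\bf OMP with other ensembles.}
Tropp and Gilbert \cite{TG} proved that a fixed sparse vector is recovered in
$M$ iterations from $CM\log(D/\epsilon)$ Gaussian or Bernoulli measurements.
Their argument rests on the independence of the columns.

{\bf Other algorithms.}
Chen et al.\ \cite{Chen} show that BP recovers all vectors on a random support
of linear size from a fixed fraction of the rows of a bounded unitary matrix.
Sparse Fourier transforms with few samples, such as \cite{IK,NSW}, use decoders
designed for that purpose and do not give guarantees for OMP.

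{\bf Origin of the techniques.}
Splitting a polynomial according to its amplitude is used in \cite{Bou,HR}.
Burstein, Iosevich and Krause \cite{BIK} describe the amplitude levels by the
corrections of a descent method, with one potential paying for all levels.
Lemma \ref{lem:descent} is a version of this device, based on the $p$-norm
perceptron \cite{GLS}. What we add is Lemma \ref{lem:tree}, which turns such a
description of \emph{one} factor of a bilinear form into a bound in the style of
Chevet's inequality. The other factor need not be described at all. In the
proof of Theorem \ref{thm:det}, the repeated bisection follows the classical
argument of Rademacher and Menshov, and the grouping of iterations by the
remaining energy is in the spirit of \cite{Zhang}.

\section{Proofs}

Throughout, $g$ is a standard Gaussian vector in $\R^N$, independent of $X$. We
use two known tools. The first is Maurey's form of Gaussian concentration
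\cite{Mau}.

\begin{Theorem}\label{thm:maurey}
If $g'$ is a standard Gaussian vector in $\R^n$ and $\mathcal G\subset\R^n$ is
closed, then
$\E\exp(\operatorname{dist}(g',\mathcal G)^2/4)\leq1/\P(g'\in\mathcal G)$.
\end{Theorem}

The second combines symmetrization with Talagrand's inequality in the form due
to Bousquet \cite{Bous}; see also \cite[Chapter 8]{FR}.

\begin{Theorem}\label{thm:tal}
Let $\mathcal H$ be a countable class of real functions with
$|h-\E h(x_1)|\leq K$ and $\operatorname{Var}h(x_1)\leq\sigma^2$ for all
$h\in\mathcal H$. Put
$\Theta=\sup_h|N^{-1}\sum_jh(x_j)-\E h(x_1)|$. Then
$\E\Theta\leq\sqrt{2\pi}\,\E\sup_h|N^{-1}\sum_jg_jh(x_j)|$, and with probability
at least $1-e^{-L}$,
\[
\Theta\leq2\E\Theta+\sigma\sqrt{2L/N}+2KL/N.
\]
\end{Theorem}

From Theorem \ref{thm:maurey} we derive a decomposition lemma. In it the points
$x_j$ are fixed, and a \emph{branch} of a rooted tree is a path from the root to
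a leaf, with the root omitted.

\begin{lemma}\label{lem:tree}
Let $\emptyset\neq Y\subset\Gamma$ and $\rho>0$. Suppose that each node $\nu$ of
depth $|\nu|\geq1$ in a finite rooted tree carries a set
$\Omega_\nu\subset\{1,\dots,N\}$, a vector $h_\nu\in\C^N$ supported in
$\Omega_\nu$ and a number $H_\nu\geq0$. Assume that
$\sum_{|\nu|=l}e^{-H_\nu}\leq1$ for each $l\geq1$. Assume also that along each
branch $\mathcal B$ the sets $\Omega_\nu$ are disjoint and
$h_{\mathcal B}=\sum_{\nu\in\mathcal B}h_\nu$ has Euclidean norm at most $\rho$.

Then there is a random variable $\Xi\geq0$ with $\E\Xi\leq2$ such that for every
branch one can write $g\odot h_{\mathcal B}=\zeta+w$ with
\[
\max_{k\in Y}|\langle\zeta,\phi_k\rangle|\leq3\rho\sqrt{\log(4|Y|)},\qquad
\|w\|_2^2\leq4\sum_{\nu\in\mathcal B}\|h_\nu\|_\infty^2(H_\nu+|\nu|+\Xi).
\]
\end{lemma}

\begin{proof}
Let $\tau=\rho^{-1}\sqrt{\log(4|Y|)}$ and consider the convex function
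\[
\Psi(\zeta)=\log\sum_{k\in Y}\ \sum_{\omega\in\{\pm1,\pm i\}}
\exp\big(\tau\re(\omega\langle\zeta,\phi_k\rangle)\big).
\]
It satisfies $\Psi(0)=\log(4|Y|)$ and
$\tau\max_{k\in Y}|\langle\zeta,\phi_k\rangle|\leq\sqrt2\,\Psi(\zeta)$.

Fix $\zeta$ and a node $\nu$. The entries of $\phi_k$ have modulus one, so
Jensen's inequality gives
$\E\Psi(\zeta+g\odot h_\nu)\leq\Psi(\zeta)+\tau^2\|h_\nu\|_2^2/2$. The variable
\[
\tfrac12\Psi(\zeta+g\odot h_\nu)+\tfrac12\Psi(\zeta-g\odot h_\nu)-\Psi(\zeta)
\]
is non-negative by convexity. By Markov's inequality it is at most
$\tau^2\|h_\nu\|_2^2$ with probability at least $1/2$. In that case one of
$\pm g|_{\Omega_\nu}$ lies in the closed convex set
\[
\mathcal G_\nu(\zeta)=\big\{a\in\R^{\Omega_\nu}:\
\Psi(\zeta+a\odot h_\nu)\leq\Psi(\zeta)+\tau^2\|h_\nu\|_2^2\big\}.
\]
Hence $\mathcal G_\nu(\zeta)$ has Gaussian measure at least $1/4$.

We define random vectors $\zeta_\nu$ recursively, starting with $0$ at the root.
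If $\nu$ has parent $\nu'$, let $\tilde g_\nu$ be the point of
$\mathcal G_\nu(\zeta_{\nu'})$ nearest to $g|_{\Omega_\nu}$, let $d_\nu$ be the
distance between the two, and put
$\zeta_\nu=\zeta_{\nu'}+\tilde g_\nu\odot h_\nu$. The vector $\zeta_{\nu'}$
depends only on the coordinates of $g$ in the sets of the ancestors of $\nu$.
It is therefore independent of $g|_{\Omega_\nu}$, and Theorem
\ref{thm:maurey}, applied conditionally, gives $\E e^{d_\nu^2/4}\leq4$. Thus
\[
W=\sum_\nu\exp\big(d_\nu^2/4-H_\nu-|\nu|\big)
\]
has $\E W\leq4\sum_{l\geq1}e^{-l}\leq3$. With $\Xi=\log(1+W)$ we get
$\E\Xi\leq2$ and $d_\nu^2\leq4(H_\nu+|\nu|+\Xi)$ for all $\nu$.

Given a branch, let $\zeta$ be the vector at its leaf. By construction
$\Psi(\zeta)\leq\Psi(0)+\tau^2\rho^2=2\log(4|Y|)$, which yields the first bound.
The remainder $w=\sum_{\nu\in\mathcal B}(g|_{\Omega_\nu}-\tilde g_\nu)\odot h_\nu$
is a sum of disjointly supported vectors of norm at most
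$\|h_\nu\|_\infty d_\nu$, which yields the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cross}}

Let $\mathcal Z$ be the set of $u$-sparse unit vectors supported in $Z$, and
$\mathcal Y$ the set of $v$-sparse unit vectors supported in $Y$. Write
$R=R(Z,u)$. For small $c_0$ the hypothesis gives $N\geq eR$. In the next two
lemmas the points $x_j$ are fixed.

Put $p=2\log(e|Z|/u)\geq2$, $p'=p/(p-1)$ and $Q=p|Z|^{2/p}$. By H\"older's
inequality,
\begin{equation}\label{eq:Q}
Q\|z\|_{p'}^2\leq pu(|Z|/u)^{2/p}\leq epu\leq R\qquad(z\in\mathcal Z).
\end{equation}
We regard $\C^Z$ as a real space with scalar product
$\re\langle\cdot,\cdot\rangle$. The function $\Phi(a)=\frac12\|a\|_p^2$
satisfies the standard smoothness inequality
\begin{equation}\label{eq:smooth}
\Phi(a+a')\leq\Phi(a)+\re\langle\nabla\Phi(a),a'\rangle+\tfrac{p-1}{2}\|a'\|_p^2.
\end{equation}
Indeed, at $a\neq0$ its second derivative in direction $a'$ is at most
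$(p-1)\|a\|_p^{2-p}\sum_k|a_k|^{p-2}|a'_k|^2\leq(p-1)\|a'\|_p^2$.

Let $\chi_j=(e^{-ik\cdot x_j})_{k\in Z}$, so that
$(\F_Xz)_j=\langle z,\chi_j\rangle$ for $z\in\C^Z$. A \emph{record} on a set
$\Sigma\subset\{1,\dots,N\}$ is a map
$\rec:\Sigma\times\{\pm1,\pm i\}\to\{0,1,2,\dots\}$, and $|\rec|$ denotes the
sum of its values. Given numbers $b_1,b_2,\ldots>0$, a sequence of records
$\rec_1,\dots,\rec_l$ determines the vector
\begin{equation}\label{eq:decode}
h_l=\F_X\nabla\Phi\Big(Q^{-1}\sum_{l'\leq l}b_{l'}\sum_{j,\omega}
\rec_{l'}(j,\omega)\,\omega\chi_j\Big)\in\C^N.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $z\in\mathcal Z$, $\Sigma_1,\dots,\Sigma_{l_0}\subset\{1,\dots,N\}$ and
$b_1,\dots,b_{l_0}>0$. There are records $\rec_l$ on $\Sigma_l$ such that
$|\F_Xz-h_l|\leq b_l$ on $\Sigma_l$ for every $l$, and
$\sum_lb_l^2|\rec_l|\leq3R$.
\end{lemma}

\begin{proof}
Start with $a=0$ and go through $l=1,\dots,l_0$ without resetting $a$. As long
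as some $j\in\Sigma_l$ has $|\langle z-\nabla\Phi(a),\chi_j\rangle|>b_l$,
choose $\omega\in\{\pm1,\pm i\}$ with
$\re\langle z-\nabla\Phi(a),\omega\chi_j\rangle\geq b_l/\sqrt2$. Add
$b_l\omega\chi_j/Q$ to $a$, and increase $\rec_l(j,\omega)$ by one.

By \eqref{eq:smooth} and $\|\chi_j\|_p^2=|Z|^{2/p}$, such a step lowers the
potential $\Phi(a)-\re\langle z,a\rangle$ by at least
$(2^{-1/2}-2^{-1})b_l^2/Q\geq b_l^2/(5Q)$. The potential starts at $0$. By
\eqref{eq:Q} it never falls below $-\frac12\|z\|_{p'}^2\geq-R/(2Q)$. Hence the
procedure terminates, and the records have the stated properties.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\alpha,\alpha'\geq1$ satisfy $\|Az\|_2\leq\alpha$ on $\mathcal Z$ and
$\|Ay\|_2\leq\alpha'$ on $\mathcal Y$. Then
\[
\E_g\sup_{z\in\mathcal Z,\,y\in\mathcal Y}
\frac1N|\langle g\odot\F_Xz,\F_Xy\rangle|
\lesssim\alpha\alpha'\Big(\psi(R)+\sqrt{\frac{v\log(2|Y|)}{N}}\Big).
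\]
\end{lemma}

\begin{proof}
Put $t=\log(N/R)\geq1$, $q_0=\lceil t\rceil$, $l_0=\lceil\log_2N\rceil$ and
$a_l=2^{-l}\sqrt R$.

\emph{Step 1: approximation.}
For each $z\in\mathcal Z$ write $f=\F_Xz$. We apply Lemma \ref{lem:descent} in
runs numbered $q=0,\dots,q_0$, and call the resulting records and vectors
$\rec_l^q$ and $h_l^q$. None of them depends on $g$.

Run $0$ uses $\Sigma_l=\{1,\dots,N\}$ and $b_l=a_l$. Let $\Omega_l$ be the set
of those $j$ for which $l$ is the first index with $|h_l^0(j)|>2a_l$. These sets
are disjoint, and $a_l<|f|\leq6a_l$ on $\Omega_l$; for $l=1$ we use
$|f|\leq\sqrt u\leq2a_1$. Outside their union,
$|f|\leq3a_{l_0}\leq3\sqrt{R/N}$. In particular,
\begin{equation}\label{eq:levels}
\sum_la_l^2|\Omega_l|\leq\|f\|_2^2\leq\alpha^2N.
\end{equation}

Run $q\geq1$ uses $\Sigma_l=\Omega_l$ and $b_l=2^{-q}a_l$. Put
$f^q=\sum_l1_{\Omega_l}h_l^q$ for $q\geq0$, $f^{-1}=0$ and
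$\Delta^q=f^q-f^{q-1}$. Since $2^{-q_0}\leq\sqrt{R/N}$, we have
\begin{equation}\label{eq:incr}
|\Delta^q|\leq7\cdot2^{-q}a_l\ \text{ on }\Omega_l,\qquad
\|\Delta^q\|_2\leq7\cdot2^{-q}\alpha\sqrt N,\qquad
\|f-f^{q_0}\|_2\leq4\alpha\sqrt R.
\end{equation}

\emph{Step 2: counting.}
For $s\geq1$, summation over all records on a set $\Sigma$ gives
\[
\sum_{\rec}e^{-s|\rec|}=(1-e^{-s})^{-4|\Sigma|}\leq\exp(8e^{-s}|\Sigma|).
\]
Taking $s=\log N$ and $s=t$, respectively, we assign the lengths
\[
\len\rec_l^0=|\rec_l^0|\log N+8,\qquad
\len\rec_l^q=|\rec_l^q|\,t+8R|\Omega_l|/N\quad(q\geq1).
\]
In both cases $e^{-\len\rec}$ sums to at most one over the records on the given
set. Lemma \ref{lem:descent} and \eqref{eq:levels} show that
\begin{equation}\label{eq:len}
\sum_la_l^2\len\rec_l^0\lesssim R\log N,\qquad
\sum_la_l^2\len\rec_l^q\lesssim4^qRt+\alpha^2R\quad(q\geq1).
\end{equation}

Fix $q$. We form a tree whose nodes of depth $l$ are the lists of the records
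with indices $1,\dots,l$ from the runs in $\{0,q-1,q\}\setminus\{-1\}$, as $z$
ranges over $\mathcal Z$. The parent of a node is obtained by deleting the
records with index $l$. The tree is finite because the sizes $|\rec|$ are
bounded. By \eqref{eq:decode}, a node $\nu$ of depth $l$ determines
$\Omega_\nu:=\Omega_l$ and $h_\nu:=1_{\Omega_l}\Delta^q$. Let $H_\nu$ be the
total length of its records.

Then $\sum_{|\nu|=l}e^{-H_\nu}\leq1$ by induction on $l$. In the induction step
one sums first over the last records of the runs other than $0$, whose domain
$\Omega_l$ is fixed by run $0$, and then over the last record of run $0$. Since
$\sum_{l\geq l'}a_l^2\leq\frac43a_{l'}^2$, \eqref{eq:len} gives for every branch
\[
\sum_{\nu\in\mathcal B}a_{|\nu|}^2H_\nu\lesssim R(\log N+\alpha^2+4^qt).
\]

\emph{Step 3: decomposition.}
We apply Lemma \ref{lem:tree} to this tree, using \eqref{eq:incr} and
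$\sum_lla_l^2\leq R$. For all $z$ at once we obtain
$g\odot\Delta^q=\zeta^q+w^q$ with
\[
\max_{k\in Y}|\langle\zeta^q,\phi_k\rangle|\lesssim2^{-q}\alpha\sqrt{N\log(2|Y|)},
\qquad
\|w^q\|_2^2\lesssim4^{-q}R(\log N+\alpha^2+\Xi_q)+Rt,
\]
where $\Xi_q$ does not depend on $z$ and $\E\Xi_q\leq2$. Let
$\zeta=\sum_q\zeta^q$ and $w=\sum_qw^q+g\odot(f-f^{q_0})$. Then
$g\odot f=\zeta+w$, and
\[
\max_{k\in Y}|\langle\zeta,\phi_k\rangle|\lesssim\alpha\sqrt{N\log(2|Y|)},\qquad
\|w\|_2\lesssim\alpha\sqrt R\Big(\sqrt{\log N}+t^{3/2}+\|g\|_\infty
+\sum_q2^{-q}\sqrt{\Xi_q}\Big).
\]
We have $\E\|g\|_\infty\lesssim\sqrt{\log N}$ and
$t^{3/2}\lesssim(N/R)^{1/4}$. So the bound for $\|w\|_2$, which is the same for
all $z$, has expectation $\lesssim\alpha\sqrt N\psi(R)$. The lemma follows
because, for $y\in\mathcal Y$,
\[
|\langle g\odot f,\F_Xy\rangle|\leq
\sqrt v\,\max_{k\in Y}|\langle\zeta,\phi_k\rangle|+\alpha'\sqrt N\|w\|_2.
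\qedhere
\]
\end{proof}

Now let $X$ be random, and let $f_z$ denote the polynomial with coefficients
$z$. By orthonormality,
\[
\Theta(Y,v;Z,u)=\sup_{z\in\mathcal Z,\,y\in\mathcal Y}
\Big|\frac1N\sum_{j=1}^N\re(f_z\overline{f_y})(x_j)
-\E\re(f_z\overline{f_y})(x_1)\Big|,
\]
and the supremum may be restricted to countable dense subsets. In Lemma
\ref{lem:gauss} we can take $\alpha^2=1+\Theta(Z,u;Z,u)$, which is a bounded
random variable.

We first use the lemma with $(Z,u)$ in place of $(Y,v)$ and $\alpha'=\alpha$.
Since $u\log(2|Z|)\leq u\log(e|Z|/u)+u\log u\leq R\log N$, symmetrization gives
$\E\alpha^2-1\lesssim\psi(R)\,\E\alpha^2$. Hence $\E\alpha^2\leq2$ if $c_0$ is
small enough. For the given pair $(Y,v)$, the same argument shows that
$\alpha'^2=1+\Theta(Y,v;Y,v)$ has $\E\alpha'^2\leq2$ when
$\psi(R(Y,v))\leq c_0$. When $v=1$ we take $\alpha'=1$ instead. In both cases
$\E\alpha\alpha'\leq2$, and Lemma \ref{lem:gauss} yields
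\[
\E\,\Theta(Y,v;Z,u)\lesssim\psi(R)+\sqrt{v\log(2|Y|)/N}.
\]

Finally, $|f_z|\leq\sqrt u$, $|f_y|\leq\sqrt v$, and both functions have mean
square one. So Theorem \ref{thm:tal} applies with $\sigma^2=\min\{u,v\}$ and
$K=2\sqrt{uv}$. The assumption on $L$ gives $KL/N\leq2\sigma\sqrt{L/N}$, and
Theorem \ref{thm:cross} follows. \qed

\subsection{Proof of Theorem \ref{thm:det}}

We take $\theta_0=1/10$. The main device is the weighted norm
\[
\|x\|_\theta^2=\theta^2\sum_{k\in T}|x_k|^2+\sum_{k\notin T}|x_k|^2
\]
for vectors indexed by subsets of $\Gamma$. For a matrix $K$ let $K^\times$ be
its block with rows outside $T$ and columns in $T$. Treating the four blocks
separately, we see that the induced operator norm satisfies
\begin{equation}\label{eq:wnorm}
\|K\|_\theta\leq3\|K\|+\theta^{-1}\|K^\times\|.
\end{equation}

By \eqref{eq:hyp}, $G_{S,S}$ has its spectrum in $[\frac12,\frac32]$ whenever
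$S$ is $1$-small. For disjoint sets $S,I$ with $1$-small union we consider the
Schur complement
\[
G_I^S=A_I^*(\Id-P_S)A_I=G_{I,I}-E_{I,S}G_{S,S}^{-1}E_{S,I}.
\]

\begin{lemma}\label{lem:schur}
The spectrum of $G_I^S$ lies in $[\frac12,\frac32]$, and
$\|(G_I^S)^{-1}\|_\theta\leq10$. If $I$ is $\kappa$-small and
$\gamma=\kappa^{1/8}+\theta$, then
\[
\|G_I^S-\Id\|\leq\kappa^{1/8}+2\gamma^2,\qquad
\|G_I^S-\Id\|_\theta\lesssim\gamma.
\]
\end{lemma}

\begin{proof}
Let $S'$ be $1$-small, and let $G_0$ be the block diagonal part of $G_{S',S'}$
with respect to $S'_+$ and $S'_-$. Then $\|G_{S',S'}-G_0\|\leq\theta$, and both
matrices have inverses of norm at most $2$. The resolvent identity gives
$\|(G_{S',S'}^{-1})^\times\|\leq4\theta$. For $S'=S\cup I$, the matrix
$(G_I^S)^{-1}$ is a principal submatrix of $G_{S',S'}^{-1}$. Together with
\eqref{eq:wnorm} this proves the first two claims.

The third claim follows directly from \eqref{eq:hyp}. For the last one,
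\eqref{eq:hyp} shows that $E_{I_-,S_+}$ and $E_{S_-,I_+}$ have norm at most
$\theta$, while $E_{I_-,S_-}$ and $E_{S_+,I_+}$ have norm at most $\gamma$.
Expanding $G_{S,S}^{-1}$ into its four blocks and using $\gamma\leq2$, we find
\[
\|(G_I^S)^\times\|\leq\theta\kappa^{1/8}+2\theta\gamma+2\theta\gamma
+4\theta\gamma^2+4\theta^3\lesssim\theta\gamma.
\]
It remains to apply \eqref{eq:wnorm}.
\end{proof}

Now run OMP on $Ac$. Put $\xi^n=A^*r_n$ and
$\lambda_n=\|\xi^{n-1}\|_\infty=|\xi^{n-1}_{k_n}|$. Since
$\|r_{n-1}\|_2^2=\langle c,\xi^{n-1}\rangle$, every iteration has
$\lambda_n>0$ and thus selects a new index. As the columns have norm one,
\begin{equation}\label{eq:drop}
\|r_{n-1}\|_2^2-\|r_n\|_2^2\geq\lambda_n^2.
\end{equation}
If $U\supset T\setminus S_s$ is disjoint from $S_s$ and $S_s\cup U$ is
$1$-small, then $r_s=(\Id-P_{S_s})A_Uc_U$. Hence
\begin{equation}\label{eq:res}
\xi^s|_U=G_U^{S_s}c_U,\qquad
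\tfrac12\|c_U\|_2^2\leq\|r_s\|_2^2\leq\tfrac32\|c_U\|_2^2.
\end{equation}

\begin{lemma}\label{lem:count}
Let $s<t$, let $S_t$ be $1$-small, and assume that $\lambda_n\geq\lambda>0$ for
$s<n\leq t$. Then
\[
\lambda^2\,|(S_t\setminus S_s)_-|\lesssim\theta^2\|r_s\|_2^2.
\]
\end{lemma}

\begin{proof}
A \emph{segment} is a set $I=S_b\setminus S_a$ with $s\leq a<b\leq t$. We attach
to it the correlations at its beginning, $x^I=\xi^a|_I$, and the energy
$\mathcal E(I)=\sum_{a<n\leq b}\lambda_n^2$. The vector $r_a-r_b$ is the
projection of $r_a$ onto the range of $(\Id-P_{S_a})A_I$. With \eqref{eq:drop}
this gives
\begin{equation}\label{eq:seg}
r_a-r_b=(\Id-P_{S_a})A_I(G_I^{S_a})^{-1}x^I,\qquad
\mathcal E(I)\leq\big\langle(G_I^{S_a})^{-1}x^I,x^I\big\rangle.
\end{equation}
For a partition $\mathcal P$ of $S_t\setminus S_s$ into segments let
$W(\mathcal P)^2=\sum_{I\in\mathcal P}\|x^I\|_\theta^2$. For the trivial
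partition we apply \eqref{eq:res} with $U=(T\cup S_t)\setminus S_s$. Lemma
\ref{lem:schur} with $\kappa=1$ then gives
\[
W\lesssim\|c_U\|_\theta=\theta\|c_U\|_2\lesssim\theta\|r_s\|_2.
\]

\emph{Step 1: the cost of a cut.}
Cut a $\kappa$-small segment $I=S_b\setminus S_a$ into an earlier part $I_1$ and
a later part $I_2$. By \eqref{eq:seg},
\[
x^{I_1}=x^I|_{I_1},\qquad
x^{I_2}=x^I|_{I_2}-(G_I^{S_a})_{I_2,I_1}(G_{I_1}^{S_a})^{-1}x^{I_1}.
\]
The matrix $(G_I^{S_a})_{I_2,I_1}$ is a submatrix of $G_I^{S_a}-\Id$. By Lemma
\ref{lem:schur}, the subtracted term has weighted norm at most
$C_2(\kappa^{1/8}+\theta)\|x^I\|_\theta$ with an absolute constant $C_2$.
Consequently, if any number of $\kappa$-small segments of a partition are each
cut once, $W$ grows at most by the factor
\begin{equation}\label{eq:factor}
1+C_2(\kappa^{1/8}+\theta).
\end{equation}

\emph{Step 2: cutting into small segments.}
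Give mass $1/M$ to each index in $T$ and mass $1/B$ to every other index. The
whole segment has mass at most $2$, and a set of mass at most $\kappa\leq1$ is
$\kappa$-small. With at most two cuts, a segment can be split into a singleton
and at most two pieces of at most half its mass. We do this in rounds to all
segments that are not singletons. Those cut in round $n$ are
$\min\{1,2^{2-n}\}$-small. After $O(\log(1/\theta))$ rounds, every segment is a
singleton or is $\theta^{16}$-small.

\emph{Step 3: cutting where $\lambda_n$ drops.}
Put $\lambda_n'=\min\{\lambda_n,\lambda/\theta\}$. Go through each remaining
segment that is not a singleton, and begin a new piece whenever $\lambda_n'$ is
less than $1-\theta^2$ times its value at the first iteration of the current
piece. Since $\lambda\leq\lambda_n'\leq\lambda/\theta$, a segment yields at most
$1+\theta^{-2}\log(1/\theta)$ pieces. These can be produced by
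$O(\log(1/\theta))$ rounds of bisection, in which only $\theta^{16}$-small
segments are cut.

The product of all factors \eqref{eq:factor} from Steps 2 and 3 is bounded,
because $\sum_n2^{-n/8}$ and $\theta\log(1/\theta)$ are bounded. So the final
partition $\mathcal P$ satisfies
\begin{equation}\label{eq:W}
W(\mathcal P)\lesssim\theta\|r_s\|_2.
\end{equation}

\emph{Step 4: counting in one piece.}
We claim that every $I\in\mathcal P$ satisfies
\begin{equation}\label{eq:piece}
\lambda^2|I_-|\leq\|x^I\|_\theta^2+22\,\theta^2\mathcal E(I).
\end{equation}
For a singleton $I=\{k_n\}$ this holds because $|x^I|=\lambda_n\geq\lambda$.
Otherwise let $\mu$ be the value of $\lambda_n'$ at the first iteration of $I$.
By Step 3,
\[
\mathcal E(I)\geq(1-\theta^2)^2\mu^2|I|\geq\tfrac12\mu^2|I|.
\]
If $\mu=\lambda/\theta$, this already gives \eqref{eq:piece}. If
$\mu<\lambda/\theta$, then $\mu$ is the largest correlation at the beginning of
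$I$, so all entries of $x^I$ have modulus at most $\mu$. Lemma \ref{lem:schur}
with $\kappa=\theta^{16}$ shows that the Schur complement in \eqref{eq:seg} is
within $9\theta^2$ of the identity. Therefore
\[
\|x^I\|_2^2\geq(1-9\theta^2)\mathcal E(I)\geq(1-11\theta^2)\mu^2|I|.
\]
The entries in $I_+$ contribute at most $\mu^2|I_+|$ to the left side. Hence
\[
\|x^I\|_\theta^2\geq\mu^2|I_-|-11\theta^2\mu^2|I|
\geq\lambda^2|I_-|-22\,\theta^2\mathcal E(I),
\]
which is \eqref{eq:piece}.

We sum \eqref{eq:piece} over $\mathcal P$. The lemma follows from \eqref{eq:W}
and from $\sum_I\mathcal E(I)\leq\|r_s\|_2^2$, which holds by \eqref{eq:drop}.
\end{proof}

To prove the theorem, suppose that OMP selects its $B$-th index outside $T$ in
iteration $t^*$. Then $S_{t^*}\cup T$ is $1$-small. Extend the list
$k_1,\dots,k_{t^*}$ by the elements of $T\setminus S_{t^*}$ in any order. For a
position $n$ of the extended list put
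\[
U_n=T\setminus\{k_1,\dots,k_{n-1}\},\qquad\sigma_n=\|c_{U_n}\|_2.
\]
The sequence $\sigma_n$ is non-increasing, and it is positive for $n\leq t^*$.
For $l\in\Z$, the $l$-th \emph{epoch} is the interval of positions with
$2^{-l-1}<\sigma_n\leq2^{-l}$. Let $M_l$ be the number of its positions with
$k_n\in T$, so that $\sum_lM_l\leq M$.

Let $n\leq t^*$ lie in epoch $l$, and let $V$ consist of the elements of $U_n$
listed in the epochs $l$ and $l+1$. Then
$\|c_{U_n\setminus V}\|_2\leq2^{-l-2}\leq\sigma_n/2$, and so
$\|c_V\|_2\geq\sqrt3\,\sigma_n/2$. By \eqref{eq:res} and Lemma \ref{lem:schur},
$\xi^{n-1}|_{U_n}$ is within distance $\sigma_n/2$ of $c_{U_n}$. It follows that
\[
\sqrt{M_l+M_{l+1}}\;\lambda_n\geq\big\|\xi^{n-1}|_V\big\|_2
\geq\frac{\sqrt3-1}{2}\,\sigma_n\geq\frac{2^{-l}}{6}.
\]
By \eqref{eq:res}, the residual at the beginning of this epoch has squared norm
at most $\frac32\,4^{-l}$. We apply Lemma \ref{lem:count} to the iterations
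$n\leq t^*$ of the epoch. It shows that $\lesssim\theta^2(M_l+M_{l+1})$ of them
select an index outside $T$. Summing over $l$ gives $B\leq C_1\theta^2M$ with an
absolute constant $C_1$, contrary to the hypothesis.

Thus OMP selects fewer than $B$ indices outside $T$. It never repeats an index,
so it stops with zero residual at a set $S$ for which $S\cup T$ is $1$-small.
The output and $c$ are both supported in $S\cup T$ and have the same image under
$A$. Since $A_{S\cup T}$ is injective, they coincide. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $C$ be the constant in \eqref{eq:main}. The implied constants below do not
depend on it. Put
\[
\Lambda=\log\frac{eD}{M},\quad B=\Big\lceil\frac{M}{\sqrt\Lambda}\Big\rceil,\quad
\beta=\sqrt{\frac BM},\quad L=2\log\frac{2D}{\epsilon},\quad\eta=C^{-1/4}.
\]
Then $1\leq\Lambda\leq L$, $\Lambda^{-1/4}\leq\beta\leq1$ and $ML/N\leq2/C$.
From $\log N\leq\log M+\sqrt{N/M}$ and \eqref{eq:main} we get
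\[
\frac{\sqrt\Lambda\,M\log N}{N}\leq\frac1C+\sqrt{\frac{\Lambda M}{N}}
\lesssim\eta^2.
\]
Hence $\psi(M)\lesssim\eta\Lambda^{-1/4}\leq\eta\beta$ and
$\psi(M\sqrt\Lambda)\leq\Lambda^{1/4}\psi(M)\lesssim\eta$.

Let $\kappa\in(0,1]$. For $1\leq u\leq\kappa M$ we have
$R(T,u)\leq6\kappa M\log(e/\kappa)\lesssim\sqrt\kappa M$, and therefore
\begin{equation}\label{eq:psiT}
\psi(R(T,u))\lesssim\eta\beta\kappa^{1/8}.
\end{equation}
If $B\geq2$, then $B\leq2M/\sqrt\Lambda$. For $1\leq u\leq\kappa B$ we then have
$R(\Gamma,u)\leq6\kappa B(\Lambda+\log\sqrt\Lambda+\log(1/\kappa))
\lesssim\sqrt\kappa M\sqrt\Lambda$, and therefore
\begin{equation}\label{eq:psiG}
\psi(R(\Gamma,u))\lesssim\eta\kappa^{1/8}.
\end{equation}

For large $C$ we may thus apply Theorem \ref{thm:cross} in the following cases:
\begin{itemize}
\item $(Y,Z)=(T,T)$ with $u,v\leq M$;
\item $(Y,Z)=(\Gamma,T)$ with $u\leq M$ and $v\leq B$;
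\item $(Y,Z)=(\Gamma,\Gamma)$ with $u,v\leq B$, provided that $B\geq2$.
\end{itemize}
All these estimates hold outside an event of probability at most
$3M^2e^{-L}\leq\epsilon$. Assume that they hold. Let $I$ be $\kappa$-small and
let $S\supset I$ be $1$-small. By \eqref{eq:psiT} and \eqref{eq:psiG},
\begin{align*}
\|E_{I_+,I_+}\|+\|E_{I_-,I_-}\|
&\lesssim\eta\kappa^{1/8}+\sqrt{\kappa ML/N}\lesssim\eta\kappa^{1/8},\\
\|E_{I_-,I_+}\|
&\lesssim\eta\beta\kappa^{1/8}+\sqrt{\kappa BL/N}\lesssim\eta\beta\kappa^{1/8},\\
\|E_{S_+,I_+}\|
&\lesssim\eta\kappa^{1/8}+\sqrt{M\log(2M)/N}+\sqrt{\kappa ML/N}
\lesssim\eta(\kappa^{1/8}+\beta),\\
\|E_{S_-,I_-}\|
&\lesssim\eta\kappa^{1/8}+\sqrt{BL/N}\lesssim\eta(\kappa^{1/8}+\beta).
\end{align*}
In the third line we used $\sqrt{M\log(2M)/N}\leq\psi(M)$. If $B=1$, the blocks
$E_{I_-,I_-}$ and $E_{S_-,I_-}$ vanish because $E$ has zero diagonal, so the
bounds remain valid. The second line with $I=S$ and $\kappa=1$ shows that the
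two remaining blocks of $E_{S,I}$ have norm $\lesssim\eta\beta$.

Fix an absolute constant $c_1\in(0,\theta_0]$ with $C_1c_1^2<1$, and set
$\theta=c_1\beta$. Then $\theta\leq\theta_0$ and $B>C_1\theta^2M$. If $C$ is a
sufficiently large absolute constant, the bounds above imply \eqref{eq:hyp}. By
Theorem \ref{thm:det}, OMP recovers every $f\in\Pi_T$ and selects at most
$B-1<M/\sqrt\Lambda$ indices outside $T$. \qed

\section{Implementation and Time Complexity}

The operation count in \cite{KR} presupposes that OMP stops after about $M$
iterations and that its least squares problems are well-conditioned. On the
event of Theorem \ref{thm:main} both properties are now proved. There are fewer
than $2M$ iterations, and each set $S_n$ is $1$-small, so that $A_{S_n}$ has
condition number at most $\sqrt3$. With an updated QR factorization, exact
recovery costs $O(M)$ multiplications by $\F_X^*$ and $O(MD+M^2N)$ further
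arithmetic operations. For $\Gamma=\Z_m^d$ in the discrete model, the FFT makes
the total $O(MD\log D+M^2N)$. We have not optimized the constants, and we refer
to \cite{KR} for numerical experiments.

\section{Conclusions and future work}

OMP recovers all trigonometric polynomials on a given support from fewer random
samples than the restricted isometry property requires in general. For
$\log D\geq\log^2M$ it needs, up to a constant, no more samples than Theorem
\ref{thm:KR} uses for the first iteration.

Two parts of the question raised in \cite{KR} are not settled here. First, for
$\log D<\log^2M$ our condition can exceed $M\log(2D/\epsilon)$, by a factor of
order at most $\sqrt{\log M}$. This loss comes from the factor $\log N$ in
$\psi$. Second, we bound the number of wrong choices but do not exclude them.
We do not know whether, for a polynomial fixed in advance,
$CM\log(2D/\epsilon)$ samples make all of the first $M$ choices correct.

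\end{document}
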